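# Short proofs of the Björklund–Kaski–Koutis theorems on directed Hamiltonicity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Björklund, Kaski and Koutis proved two main theorems on directed Hamiltonian cycles: they can be counted modulo a large prime power in time exponentially below $2^n$, and they can be detected in time $O^*(3^{n-\alpha})$ and polynomial space, where $\alpha$ is the independence number. We derive both from inclusion–exclusion and a three-line lemma about permutations, using only integer determinants. The counting algorithm becomes deterministic, with a larger modulus and a better exponent.

## 1. Introduction

Throughout, $G=(V,E)$ is a digraph on $n\ge2$ vertices, without loops or parallel arcs. We write $\mathrm{hc}(G)$ for its number of Hamiltonian cycles and $\alpha$ for the size of its largest independent set. The notation $O^*$ hides factors polynomial in the input size.

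The two main results of Björklund, Kaski and Koutis [6, Theorems 3 and 4] are the following.

**Theorem A.** *For every $0<\lambda<1$ there is a randomized algorithm that, given $G$ and a prime $p$, computes $\mathrm{hc}(G)$ modulo $p^{\lfloor(1-\lambda)n/(3p)\rfloor}$ in expected time $O^*\big(2^{n(1-\lambda^2/(19p\log_2p))}\big)$.*

**Theorem B.** *There is a randomized algorithm that decides whether $G$ is Hamiltonian in time $O^*(3^{n-\alpha})$ and polynomial space. It has no false positives, and its probability of a false negative tends to zero as $n$ grows.*

### Previous work

**Counting.** The only proof of Theorem A known to me is the original one. It sieves out-branchings using the directed Matrix–Tree Theorem. It then perturbs the diagonal at random so that most terms vanish, an idea going back to [2, 4]. Following [5], it lists the remaining terms block by block, using meet-in-the-middle look-up tables for vectors with few agreements. The analysis treats "balanced" sets with a Chernoff bound and "unbalanced" sets with an entropy bound.

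Björklund and Williams [7] gave related deterministic algorithms for permanents over small rings and for counting Hamiltonian cycles in sparse digraphs. The parity of $\mathrm{hc}(G)$ can now be computed in time $O^*(1.5^n)$ [10, 13], and its exact value in time $2^{n-\Omega(\sqrt n)}$ [12]. These bounds do not give Theorem A.

**Detection.** The original proof of Theorem B analyses a six-case "quasi-Laplacian" matrix through incidence assignments and cycle switching in characteristic two. Eiben, Koana and Wahlström [9, §9.1] give an informal description of this sieve.

The simplest complete proof known to me is by Arvind, Chakraborty, Datta and Khan [1]. They enumerate labelled spanning trees by the Cauchy–Binet formula, sieve with cube roots of unity, and apply the isolation lemma. Nederlof [14] treats the bipartite case by another method, using Yates' algorithm on exponentially long vectors.

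In 2026, directed Hamiltonicity was solved in time $O(1.9133^n)$ [10], and then in subexponential time [11, 15]. The subexponential algorithms supersede the time bound of Theorem B, but they build on the refutation of the Exponential Time Hypothesis. We use none of these results.

### What is new

We prove Theorem B as stated. We prove Theorem A in the following stronger form; take $k=\lfloor(1-\lambda)n/(3p)\rfloor$ to recover it.

**Theorem A′.** *Let $0<\lambda<1$. Given $G$ and integers $p\ge2$ and $0\le k\le(1-\lambda)n/(2p)$, one can compute $\mathrm{hc}(G)\bmod p^k$ deterministically in time*
$$O^*\big(2^{n(1-\lambda^2/(14p\log_2p))}\big).$$

Three observations shorten the proofs.

1. **Sieve before interpreting the determinant.** After inclusion–exclusion only permutations remain, and their determinants are immediate. Neither proof needs trees, the Matrix–Tree Theorem, Cauchy–Binet or a switching argument.
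2. **Randomize the subset together with the diagonal.** The relevant count is then exactly binomial. This removes the balanced/unbalanced distinction, its auxiliary parameter and the entropy estimate.
3. **The listing problem is Subset Sum in a small group.** The textbook recurrence replaces the meet-in-the-middle construction, and its table also derandomizes the algorithm.

For Theorem A′ we keep the perturbed diagonal and the blocks of [6]. For Theorem B we use labelled arcs as in [3, 1] and an incidence matrix close to that of [1], together with the double sieve of [6] and its reduction from $4^m$ to $3^m$ terms. The contribution there is the shorter argument, which needs no roots of unity, extension fields or isolation lemma.

Sections 2–4 contain the complete proofs. Section 5 is an optional addition that removes the factor $\log p$ from the exponent in Theorem A.

The proofs use polynomial-time computation of integer determinants and two textbook facts [16].

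- **Chernoff bound.** If $Z$ is binomial with mean $\mu$ and $0<\lambda<1$, then $\Pr[Z\le(1-\lambda)\mu]\le e^{-\lambda^2\mu/2}$.
- **Schwartz–Zippel lemma.** A nonzero integer polynomial of degree $m$, evaluated at independent uniform values from $\{1,\dots,N\}$, is zero with probability at most $m/N$.

## 2. The lemma

Let $U$ be a finite nonempty set. Inclusion–exclusion says that, for $W\subseteq U$,
$$
\sum_{X:\,W\subseteq X\subseteq U}(-1)^{|U\setminus X|}=
\begin{cases}1&\text{if }W=U,\\0&\text{otherwise.}\end{cases}
\tag{1}
$$

Fix $s\in U$, and let $e_u$ be the unit row vectors of $\mathbb Z^U$. For $u,v\in U$ put
$$
b_{uv}=\begin{cases}e_u-e_v&\text{if }v\ne s,\\ e_u&\text{if }v=s.\end{cases}
$$

**Lemma.** *Let $\pi$ be a permutation of $U$. The matrix whose row $u$ is $b_{u\pi(u)}$ has determinant $1$ if $\pi$ is a single cycle through all of $U$, and $0$ otherwise.*

*Proof.* If $\pi$ has several cycles (counting fixed points), one of them avoids $s$, and its rows sum to zero. Otherwise, order both rows and columns as $s,\pi(s),\pi^2(s),\dots$. The matrix is then upper triangular with ones on the diagonal. ∎

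## 3. Counting: proof of Theorem A′

There is nothing to do if $k=0$, so assume $k\ge1$. Then $p\le n$. We use Section 2 with $U=V=\{1,\dots,n\}$.

### A formula

Let $r_u$, for $u\in V$, be arbitrary integers. For $X\subseteq V$, let $L(X)$ be the matrix whose row $u$ is
$$
r_ue_u+\sum_{v\in X:\ uv\in E}b_{uv}.
$$
Then
$$
\mathrm{hc}(G)=\sum_{X\subseteq V}(-1)^{|V\setminus X|}\det L(X).
\tag{2}
$$

To see this, expand each determinant by linearity in its rows. A term chooses, for each $u$, either $r_ue_u$ or the vector $b_{uv}$ of an arc leaving $u$. It occurs for exactly those $X$ that contain the heads of all chosen arcs. By (1), it cancels unless these heads cover $V$, in which case it is counted once. The heads cover $V$ exactly when all $n$ rows choose arcs and these arcs form a permutation. The Lemma now gives (2).

### Only light sets matter

Let $d_u(X)$ be the number of out-neighbours of $u$ in $X$. If $u\notin X$, column $u$ of $L(X)$ is zero apart from its diagonal entry $r_u+d_u(X)$. Call $u$ a *hit* of $X$ if
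$$
u\notin X\qquad\text{and}\qquad r_u+d_u(X)\equiv0\pmod p.
$$
Each hit gives a column divisible by $p$. So a set with at least $k$ hits contributes zero to (2) modulo $p^k$.

Partition $V$ into $q=\lceil4\log_2p\rceil$ blocks, each of size $\lfloor n/q\rfloor$ or $\lceil n/q\rceil$. Call $X$ *light on a block $S$* if it has at most $k|S|/n$ hits in $S$. A set that is light on no block has more than $k$ hits in total.

The algorithm therefore lists the light sets of each block and adds up their terms in (2) modulo $p^k$. It counts each set only at the first block on which that set is light.

### There are few light sets

Choose the $r_u\in\{0,\dots,p-1\}$ independently and uniformly. For the analysis, also choose $X\subseteq V$ uniformly and independently of $r$.

Whatever $X$ is, the residues $r_u+d_u(X)\bmod p$ are independent and uniform. Hence the vertices are hits independently, each with probability $1/(2p)$. The number of hits in a block $S$ is thus binomial with mean $\mu=|S|/(2p)$, and $k|S|/n\le(1-\lambda)\mu$. By the Chernoff bound,
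$$
\mathbb E_r\big[\#\{X: X\text{ is light on }S\}\big]\le 2^n e^{-\lambda^2|S|/(4p)}.
\tag{3}
$$

### Listing them is Subset Sum

Fix a block $S$. For $X\subseteq V$ define
$$
\sigma(X)=\big(\,|X\cap\{u\}|,\ d_u(X)\,\big)_{u\in S}\bmod p\ \in\ \mathbb Z_p^{2|S|}.
$$
Given $r$, the value $\sigma(X)$ determines whether $X$ is light on $S$. Moreover, $\sigma(X)=\sum_{v\in X}\sigma(\{v\})$.

Let $N_i(g)$ be the number of sets $X\subseteq\{1,\dots,i\}$ with $\sigma(X)=g$. Thus $N_0(g)$ is $1$ for $g=0$ and $0$ otherwise, and
$$
N_i(g)=N_{i-1}(g)+N_{i-1}\big(g-\sigma(\{i\})\big).
$$
This table is computed in time $O^*(p^{2|S|})$. Tracing the recurrence back from $N_n(g)$ through nonzero entries lists all $X$ with $\sigma(X)=g$. No branch is a dead end, so this takes polynomial time per set. We do this for each value $g$ that corresponds to light sets.

### Choosing $r$ deterministically

Lightness on $S$ depends on $r$ only through $(r_u)_{u\in S}$. Before listing, try all $p^{|S|}$ values of this vector. For each value, count the light sets by adding the appropriate entries $N_n(g)$, and keep the value with the smallest count. This takes time $O^*(p^{3|S|})$, and the smallest count is at most the bound in (3). The blocks are disjoint, so their choices do not interfere.

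### Running time

Since $|S|\le n/q+1$ and $p\le n$, we have $p^{3|S|}\le n^3\,2^{3n/4}$. So the tables and the choice of $r$ cost $O^*(2^{3n/4})$, which is within the claimed bound.

The remaining work is polynomial per light set. Since $|S|\ge n/q-1$, $q\le5\log_2p$ and $20\ln2<14$, the bound in (3) is
$$
O\big(2^n e^{-\lambda^2n/(20p\log_2p)}\big)
=O\big(2^{n(1-\lambda^2/(14p\log_2p))}\big).
$$
There are $q=O(\log n)$ blocks. This proves Theorem A′, and hence Theorem A. ∎

## 4. Detection: proof of Theorem B

### Contracting the independent set

Find a minimum vertex cover $C$, of size $m=n-\alpha$, by branching on the two ends of an uncovered arc with depth limits $0,1,2,\dots$. This takes time $O^*(2^m)$ and polynomial space.

The other vertices $y_1,\dots,y_\alpha$ form an independent set. Their successors on a Hamiltonian cycle would be distinct vertices of $C$, so we answer "no" if $\alpha>m$. Otherwise define
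$$
E_j=\begin{cases}
\{(u,v)\in C\times C:\ uy_j\in E\text{ and }y_jv\in E\}&\text{for }1\le j\le\alpha,\\
E\cap(C\times C)&\text{for }\alpha<j\le m.
\end{cases}
$$
We regard these pairs as arcs on $C$, allowing loops. Call $(a_1,\dots,a_m)\in E_1\times\dots\times E_m$ a *tour* if its arcs, in some order, form a single cycle through all of $C$.

The graph $G$ is Hamiltonian if and only if a tour exists. Indeed, cutting a Hamiltonian cycle at the vertices of $C$ leaves one segment $u\to y_j\to v$ for each $j\le\alpha$, and $m-\alpha$ single arcs inside $C$. These give a tour. Conversely, inserting $y_j$ into $a_j$ for each $j\le\alpha$ turns a tour into a Hamiltonian cycle.

### A formula

We use Section 2 with $U=C$. Take a variable $x_{j,a}$ for each $j$ and each $a\in E_j$. For $T,H\subseteq C$, let $M(T,H)$ be the $m\times m$ matrix whose row $j$ is
$$
\sum_{a\in E_j\cap(T\times H)}x_{j,a}\,b_a.
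$$
Then
$$
\sum_{T,H\subseteq C}(-1)^{|C\setminus T|+|C\setminus H|}\det M(T,H)
=\sum_{\text{tours }(a_1,\dots,a_m)}\pm\,x_{1,a_1}\cdots x_{m,a_m}.
\tag{4}
$$

To see this, again expand by linearity in the rows. A term chooses one arc $a_j\in E_j$ for each $j$, and equals
$$\det(b_{a_1},\dots,b_{a_m})\,x_{1,a_1}\cdots x_{m,a_m}.$$
It occurs exactly when $T$ contains all chosen tails and $H$ contains all chosen heads. By (1), applied to $T$ and to $H$, it cancels unless the tails and the heads each cover $C$. In that case it is counted once, and the $m$ arcs form a permutation of $C$. After reordering the rows, the Lemma shows that the determinant is $\pm1$ for a tour and $0$ otherwise. This proves (4).

### The algorithm

Distinct tours give distinct monomials. So the polynomial (4) is nonzero, of degree $m$, exactly when $G$ is Hamiltonian.

If some $v\in C$ lies outside $T\cup H$, then column $v$ of $M(T,H)$ is zero. Hence only the $3^m$ pairs with $T\cup H=C$ contribute to (4).

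Substitute independent uniform values from $\{1,\dots,4^n\}$ for the variables. Add up these $3^m$ signed integer determinants one at a time, and answer "yes" if the sum is nonzero. This takes time $O^*(3^m)=O^*(3^{n-\alpha})$ and polynomial space. There are no false positives. By the Schwartz–Zippel lemma, a false negative has probability at most $m/4^n\le2^{-n}$. ∎

## 5. An addition: removing the logarithm

In Section 3, the factor $\log p$ arises only because the Subset Sum table limits the block size. A different listing routine allows a constant number of blocks.

**Theorem C.** *Under the hypotheses of Theorem A′, a zero-error randomized algorithm computes $\mathrm{hc}(G)\bmod p^k$ in expected time $O^*\big(2^{n(1-\lambda^2/(84p))}\big)$.*

We use divide-and-conquer dominance reporting, as analysed by Chan [8] (take $\varepsilon=1/2$ in his bound). Given $N$ red and blue points in $\mathbb R^d$, it lists all $K$ pairs of a red point $x$ and a blue point $y$ with $x\le y$ coordinatewise, in $O(4^dN^{3/2}+K)$ operations.

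*Proof.* Run the algorithm of Section 3 with random $r$ and $q=30$ blocks, and list the light sets of a block $S$ as follows.

Split $V$ into halves $V_1,V_2$, and write $X=X_1\cup X_2$ with $X_i\subseteq V_i$. For $u\in S$ define integers in $\{0,\dots,p-1\}$ by
$$
f_u=(r_u+d_u(X_1))\bmod p,\qquad h_u=(-d_u(X_2))\bmod p.
$$
The *pattern* of $X$ records $X\cap S$ and, for each $u\in S\setminus X$, whether $f_u<h_u$, $f_u=h_u$ or $f_u>h_u$. There are at most $4^{|S|}$ patterns. The hits in $S$ are exactly the equalities, so the pattern determines lightness.

Fix a light pattern, and keep only those $X_1$ and $X_2$ that have the prescribed intersections with $S$. Each prescribed comparison can be written as one or two weak inequalities:

- $f_u<h_u$ becomes $f_u+1\le h_u$;
- $f_u=h_u$ becomes $f_u\le h_u$ and $-f_u\le-h_u$;
- $f_u>h_u$ becomes $1-f_u\le-h_u$.

The left sides depend only on $X_1$ and the right sides only on $X_2$. Listing the sets with this pattern is therefore dominance reporting with $N=O(2^{n/2})$ and $d\le2|S|$.

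Over all light patterns, the time is polynomial per listed set, plus
$$O^*\big(4^{3|S|}\,2^{3n/4}\big)=O^*(2^{0.95n}).$$
By (3), the expected number of listed sets is $O\big(2^ne^{-\lambda^2n/(120p)}\big)$. Since $120\ln2<84$, the theorem follows. ∎
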